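\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb{S}^{3}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large THE LARGEST DISTANCE BETWEEN SEIFERT SURFACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

The minimal genus spanning surfaces of a knot $K$ in $\Sph$, taken up to isotopy, are the vertices of Kakimizu's complex. We first prove that the $1$-skeleton of this complex has diameter at most $3g-1$ when $K$ is atoroidal of genus $g\geq 1$. We then construct, for every $g\geq 2$, an atoroidal knot of genus $g$ for which the diameter is exactly $3g-1$. The largest diameter in genus $g$ was previously known to lie between $2g-1$ and $6g-4$.

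\medskip
\noindent\textsc{Keywords}: Kakimizu complex; Seifert surface; atoroidal knot; Thurston norm.

\section{Introduction}

Throughout, $K$ is a non-trivial oriented knot in $\Sph$, its genus is $g$, and its exterior is $E$. By a \emph{spanning surface} we mean a compact, connected, oriented surface $S$ properly embedded in $E$ and bounded by one longitude, oriented like $K$. We write $[S]$ for its isotopy class. The knot is \emph{atoroidal} if the only incompressible tori in $E$ are those parallel to $\partial E$.

Kakimizu's complex \cite{Ka} has a vertex for each isotopy class of genus $g$ spanning surfaces, and a simplex for each set of classes with pairwise disjoint representatives. Let $\G(K)$ be its $1$-skeleton and $d$ the edge-path metric. The complex is connected by Scharlemann--Thompson \cite{ST} and contractible by Przytycki--Schultens \cite{PS}. Its diameter can be infinite for composite knots \cite{Ka}. For atoroidal knots, Sakuma--Shackleton \cite{SS} bounded the diameter by $2g(3g-2)+1$, and Pelayo \cite{Pe} independently found a quadratic bound. Sakuma--Shackleton also gave examples of diameter $2g-1$ in every genus, and asked for a linear upper bound. Chen--Shen \cite{CS} answered this with the bound $6g-4$, which is to our knowledge the best to date. In genus $1$ the largest diameter is $2$, by \cite{SS}; see Valdez-S\'anchez \cite{VS} and Liu--Yuan \cite{LY} for further results in that genus.

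Our first result lowers the upper bound in every genus greater than $1$.

\begin{theorem}\label{upper}
If $K$ is an atoroidal knot of genus $g\geq 1$, then the diameter of $\G(K)$ is at most $3g-1$.
\end{theorem}

Our second result shows that no further improvement is possible.

\begin{theorem}\label{sharp}
For every $g\geq 1$ there is an atoroidal knot $K$ of genus $g$ such that $\G(K)$ has diameter $3g-1$.
\end{theorem}

The case $g=1$ of both theorems is in \cite{SS}. As in that paper, we use the infinite cyclic cover to slice two spanning surfaces into levels, of which at most $2g-1$ have negative Euler characteristic. Confining those levels to a central zone is the main idea of Chen--Shen \cite{CS}, and equation (\ref{zone}) below is a version of it. What is new is the count of the remaining levels. They lie in Seifert fibred solid tori, and can be detected on the boundaries of the base discs. Linking numbers and the Thurston norm then limit their total number, at both ends of the central zone together. The knots of Theorem \ref{sharp} are modelled on the $(g,1)$-cable of a genus $1$ knot. Both the solid torus at the start of their construction and the use of an anannular piece to exclude tori are adapted from the genus $1$ example in Section 6 of \cite{SS}.

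The paper is arranged as follows. Section 2 recalls Kakimizu's formula for distance and derives from it a way to bound distance from below. Section 3 decomposes $E$ according to the intersection of two spanning surfaces, and Section 4 gives two estimates on the solid tori in this decomposition. Theorem \ref{upper} is proved in Section 5. Theorem \ref{sharp} is proved in Section 6, where the lower bound depends only on Section 2.

Theorem 1.2 of \cite{SS} bounds the intersection number of two vertices by $2(3g-2)^{2}$. We leave the corresponding extremal problem open.

\begin{question}
What is the largest intersection number of two minimal genus spanning surfaces for an atoroidal knot of genus $g$?
\end{question}

\section{Distance and height}

Let $\widetilde{E}$ be the infinite cyclic cover of $E$, and $\tau$ the deck transformation given by a positive meridian. The lifts of a spanning surface $S$ cut $\widetilde{E}$ into closed regions $E_{i}=\tau^{i}(E_{0})$. Those of a second spanning surface $S'$, transverse to $S$, cut it into regions $E'_{i}=\tau^{i}(E_{0}')$. Put
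\[
d_{*}(S,S')=\max\{i:E_{0}\cap E_{i}'\neq\emptyset\}-\min\{i:E_{0}\cap E_{i}'\neq\emptyset\}.
\]

\begin{proposition}[Kakimizu \cite{Ka}; see {\cite[Section 2]{SS}}]\label{kak}
The distance between distinct vertices $\sigma,\sigma'$ of $\G(K)$ is the least value of $d_{*}(S,S')$ over $S\in\sigma$ and $S'\in\sigma'$.
\end{proposition}

Away from the lifts of $S\cup S'$, set $u=i$ on $E_{i}$ and $v=-i$ on $E_{i}'$. The sum $h=u+v$ is $\tau$-invariant, and so defines a function on $E-(S\cup S')$ which we call \emph{height}. Height rises by $1$ on crossing $S$ positively and falls by $1$ on crossing $S'$ positively. We have $d_{*}(S,S')=\max h-\min h$.

Minimal genus spanning surfaces are incompressible, so $\pi_{1}(S)$ is a subgroup of $\pi_{1}(E)$. Call a connected subcomplex $Z$ of $E-S$ \emph{anchored} if the image of $\pi_{1}(Z)$ in $\pi_{1}(E)$ is not conjugate into $\pi_{1}(S)$.

\begin{lemma}\label{anchor}
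Let $S,S'$ be minimal genus spanning surfaces, and let $Z_{0},Z_{1}\subset E-(S\cup S')$ be anchored with respect to $S$. Let $\omega$ be a path from $Z_{0}$ to $Z_{1}$, and suppose its algebraic intersection numbers with the two surfaces satisfy $|\omega\cdot S-\omega\cdot S'|\geq 2$. Then
\[
d([S],[S'])\geq|\omega\cdot S-\omega\cdot S'|.
\]
\end{lemma}

\begin{proof}
Put $a=\omega\cdot S$ and $b=\omega\cdot S'$. Lift $Z_{0}$, $\omega$ and $Z_{1}$ in turn, indexing so that the lift of $Z_{0}$ lies in $E_{0}\cap E_{0}'$. The lift of $Z_{1}$ then lies in $E_{a}\cap E_{b}'$. Let an ambient isotopy carry $S'$ to a surface $S''$ transverse to $S$. Its lift carries each $E_{i}'$ to a region $E_{i}''$, so the lift of $Z_{0}$ is homotopic into $E_{0}''$.

If $E_{0}$ and $E_{0}''$ were disjoint, a lift of $S$ would separate $\inter E_{0}$ from $E_{0}''$. This lift splits $\pi_{1}(\widetilde{E})$ as an amalgam over $\pi_{1}(S)$. The image of $\pi_{1}(Z_{0})$ would be conjugate into both factors, hence into $\pi_{1}(S)$, which is not so. Thus $E_{0}$ meets $E_{0}''$. Likewise $E_{a}$ meets $E_{b}''$, and so $d_{*}(S,S'')\geq|a-b|$. In particular $[S]\neq[S']$, and Proposition \ref{kak} applies.
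\end{proof}

\section{A decomposition of the knot exterior}

Torus knots are fibred, and their graphs have one vertex. By Thurston's hyperbolisation theorem \cite{Th2} we may therefore assume in Sections 3--5 that $K$ is hyperbolic. In particular, properly embedded incompressible annuli in $E$ are boundary parallel. We shall use two further results.

\begin{itemize}
\item[(F)] A simple loop on a minimal genus spanning surface $S$ that is homotopic in $E$ into $\partial E$ is null-homotopic or boundary parallel on $S$ (Fenley \cite[Theorem 3.1]{Fe}).
\item[(T)] A properly embedded oriented surface with no sphere or disc components, representing $n\geq1$ times a generator of $H_{2}(E,\partial E)$, has Euler characteristic at most $-n(2g-1)$ (Thurston \cite{Th1}).
\end{itemize}

Fix two distinct vertices of $\G(K)$. Choose transverse representatives $S,S'$ with disjoint boundaries, and with $|S\cap S'|$ as small as possible. Write $\delta=d_{*}(S,S')$, and add a constant to $h$ so that its least value is $0$ and its greatest is $\delta$. Our aim is to show $\delta\leq 3g-1$. The next lemma is essentially Lemma 3.2 of \cite{SS}.

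\begin{lemma}\label{loops}
No loop of $S\cap S'$ is null-homotopic or boundary parallel on either surface.
\end{lemma}

\begin{proof}
Null-homotopic loops are excluded by the usual innermost disc argument. By (F), a loop boundary parallel on one surface is so on both. If there are such loops, take the one nearest $\partial S$ on $S$. It cuts off annuli $A\subset S$ and $A'\subset S'$, and $A\cup A'$ is a properly embedded incompressible annulus. This annulus is parallel to $\partial E$ across a solid torus. The solid torus misses $S'-A'$, whose fundamental group is non-abelian. Pushing $A'$ across it and just past $A$ reduces $|S\cap S'|$, a contradiction.
\end{proof}

A \emph{piece} is the closure of a component of $S-S'$ or of $S'-S$. It has \emph{level} $j$ if the heights on its two sides are $j-1$ and $j$. We call a piece \emph{large} if its Euler characteristic is negative. By Lemma \ref{loops}, every other piece is an annulus bounded by two loops of $S\cap S'$. The following exchange argument goes back to \cite{ST} and \cite{Ka}.

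\begin{lemma}\label{levels}
Let $X_{j}\subset S$ and $Y_{j}\subset S'$ be the unions of the pieces of level $j$. Then $\chi(X_{j})=\chi(Y_{j})$.
\end{lemma}

\begin{proof}
The frontier of $\{h<j\}$ is $X_{j}\cup Y_{j}$, with $X_{j}$ co-oriented outwards and $Y_{j}$ inwards. Replacing $X_{j}$ by $Y_{j}$ in $S$ therefore gives an embedded oriented surface homologous to $S$. It has no spheres or discs, so $\chi(Y_{j})\leq\chi(X_{j})$ by (T). The reverse inequality follows by symmetry.
\end{proof}

We write $x_{j}=|\chi(X_{j})|$, so that $\sum_{j}x_{j}=2g-1$.

\begin{lemma}\label{blocks}
There are disjoint Seifert fibred solid tori in $\inter E$, to be called \emph{blocks}, with the following properties.
\begin{enumerate}
\item Each of $S,S'$ meets each block in annuli that are unions of regular fibres.
\item Outside the blocks, $S$ and $S'$ are disjoint and consist of the large pieces, less collars of their intersection loops.
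\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of the union of $S\cap S'$ with all annular pieces. It is a circle bundle over a graph, and the bundle is trivial because $\Sph$ contains no Klein bottle. A regular neighbourhood $N$ of $\Gamma$ is thus a product of a surface with a circle, in which $S$ and $S'$ are unions of fibres. By Lemma \ref{loops} and (F), the fibre is neither null-homotopic nor peripheral in $E$. So each torus of $\partial N$ is compressible in $E$ and is not contained in a ball. It therefore bounds a solid torus in $E$.

One component of $E-\inter N$ contains $\partial E$. Its complement is a solid torus $V\supset N$, and the other components are solid tori inside $V$. The fibration extends over these, since the fibre is not null-homotopic. The connected surfaces $S,S'$ cross $\partial N$ only in large pieces, and a large piece has non-abelian fundamental group and so cannot lie in $V$. Hence $S\cup S'$ meets $V$ only in $\Gamma$ and in collars of the adjacent large pieces. The solid tori $V$ obtained from the different components $\Gamma$ are as required.
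\end{proof}

From now on we regard the large pieces as lying outside the blocks. The base of a block $V$ is a disc $\Delta$ with at most one cone point. The annuli of $S\cap V$ project to disjoint proper arcs in $\Delta$, the \emph{$S$-arcs}, and similarly for $S'$. We denote their numbers by $m_{V}$ and $m_{V}'$. We call $V$ \emph{flat} if two regular fibres have linking number zero in $\Sph$, and \emph{twisted} otherwise.

\begin{lemma}\label{once}
In a flat block, an $S$-arc and an $S'$-arc meet at most once.
\end{lemma}

\begin{proof}
Fibres of slope $(p,q)$, winding $p\geq1$ times round $V$, have linking number $pq$. In a flat block $q=0$, so $p=1$ and there is no cone point. If two arcs met twice, there would be a bigon in $\Delta$ whose interior missed all arcs. Its preimage would be a product region between $S$ and $S'$, contrary to the minimality of $|S\cap S'|$.
\end{proof}

The complement of the interiors of the blocks is connected. The heights occurring in it therefore form an interval of integers, which we write as $[k_{-},\delta-k_{+}]$. By Lemma \ref{levels}, we have $x_{j}\geq1$ if $k_{-}<j\leq\delta-k_{+}$, and $x_{j}=0$ otherwise. Consequently
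\begin{equation}\label{zone}
\delta=k_{-}+k_{+}+2g-1-e,\qquad\text{where}\quad e=\sum_{k_{-}<j\leq\delta-k_{+}}(x_{j}-1)\geq0.
\end{equation}

Orient the fibres of each block $V$. A boundary curve of a large piece lying on $\partial V$ is \emph{positive} or \emph{negative} according as its boundary orientation does or does not agree with that of the fibre. Each annulus of $S\cap V$ or $S'\cap V$ joins a positive curve to a negative one. For a large piece $Z$, let $\eps_{V}(Z)$ be the number of its positive curves on $\partial V$ minus the number of its negative ones. We extend $\eps_{V}$ additively to unions of large pieces and annuli.

\begin{lemma}\label{linear}
There are rational numbers $\ell_{V}$, one for each block, such that
\[
|\chi(Z)|=\sum_{V}\ell_{V}\,\eps_{V}(Z)
\]
for every large piece $Z$, of $S$ or of $S'$, that is disjoint from $\partial E$.
\end{lemma}

\begin{proof}
Suppose integers $a_{Z}$ satisfy $\sum_{Z}a_{Z}\eps_{V}(Z)=0$ for every $V$, where $a_{Z}=0$ for the two pieces meeting $\partial E$. By linear algebra it suffices to show $\sum_{Z}a_{Z}|\chi(Z)|=0$.

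Choose $n>\max|a_{Z}|$, and take $n+a_{Z}$ parallel copies of each large piece $Z$ of $S$ and of $S'$. On each $\partial V$ there are equally many positive and negative curves, and we can join them in opposite pairs by disjoint annuli in $V$. The result is an embedded oriented surface bounded by $2n$ coherent longitudes, with no spheres or discs. Its Euler characteristic is $-2n(2g-1)-\sum a_{Z}|\chi(Z)|$, so (T) gives $\sum a_{Z}|\chi(Z)|\geq0$. The same holds with each $a_{Z}$ replaced by $-a_{Z}$.
\end{proof}

\section{Two estimates on a block}

If $k_{-}>0$, then each component of $E-(S\cup S')$ of height $0$ lies inside a block. Choose one such component, call its block $V_{-}$, and let $H_{-}$ be the greatest value of $h$ on $\partial V_{-}$. If $k_{+}>0$, choose in the same way a block $V_{+}$ containing a component of height $\delta$, and let $H_{+}$ be the greatest value of $\delta-h$ on $\partial V_{+}$.

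In this section $(V,k,H)$ is either of the triples $(V_{\pm},k_{\pm},H_{\pm})$, and we drop the subscript $V$. Exchanging $S$ with $S'$ replaces $h$ by $\delta-h$, so in the proofs we may take $V=V_{-}$.

The chosen component of height $0$ projects to a face $f$ of the arc system, in the interior of $\Delta$. The sides of $f$ lie alternately on $S$-arcs and $S'$-arcs. Since the fibre is null-homologous in $E$, the block lifts to $\widetilde{E}$. We may thus regard $u$ and $v$ as functions on the faces in $\Delta$, normalised to vanish on $f$, and then $h=u+v$. The function $u$ changes only across $S$-arcs, and $v$ only across $S'$-arcs, in each case by $\pm1$. On $\partial\Delta$ we have $h\geq k$.

Suppose an $S$-arc contains a side of $f$. Next to each of its ends, on the same side of the arc as $f$, there is a point of $\partial\Delta$ with $u=0$, and hence with $v\geq k$. Likewise, next to each end of an $S'$-arc containing a side of $f$ there is a point of $\partial\Delta$ with $v=0$ and $u\geq k$.

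\begin{lemma}\label{trees}
The following hold.
\begin{enumerate}
\item $k\leq\min\{m,m'\}$ and $H\leq m+m'$.
\item If $V$ is flat, then $2k\leq\min\{m,m'\}$ and $H+2k\leq m+m'$.
\item If $V_{-}=V_{+}$, then $\delta\leq m+m'$. If this block is flat, then $\delta+2k_{-}+2k_{+}\leq m+m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree dual to the $S$-arcs has $m$ edges. We regard $u$ as a function on its vertices, vanishing at the vertex $o$ that contains $f$. Thus $|u|\leq m$ on all of $\Delta$, and similarly $|v|\leq m'$. This proves (1) and the first part of (3).

Let $V$ be flat, and let $\beta$ be an $S'$-arc containing a side of $f$. By Lemma \ref{once}, the two corners of this side lie on different $S$-arcs, and $\beta$ crosses neither of them again. The ends of $\beta$ therefore give two paths in the tree, each of length at least $k$, that leave $o$ along different edges. So $m\geq2k$. Given any face $z$, one of these two paths shares no edge with the path from $o$ to $z$, whence $m\geq k+|u(z)|$. In the same way $m'\geq 2k$ and $m'\geq k+|v(z)|$. Taking $z$ of height $H$ proves (2).

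Finally, let $V_{-}=V_{+}$ be flat, let $z$ be the chosen face of height $\delta$, and let $o'$ be the vertex containing $z$. By the same argument, two paths of length at least $k_{+}$ leave $o'$ along different edges. We can therefore extend the path from $o$ to $o'$ by $k_{-}$ edges at one end and $k_{+}$ edges at the other without repeating an edge, even if $o=o'$. So $m\geq k_{-}+|u(z)|+k_{+}$. Adding the corresponding inequality for $m'$ proves (3).
\end{proof}

Let $r=r_{V}$ be the number of levels at which $S$ has a positive curve on $\partial V$ but no negative one. Define $r'=r_{V}'$ in the same way for $S'$. These numbers depend on the orientation of the fibres.

\begin{lemma}\label{depth}
For at least one orientation of the fibres of $V$, and for both orientations if $V$ is flat,
\[
2k\leq(m-r)+(m'-r').
\]
\end{lemma}

\begin{proof}
The curves on $\partial V$ project to the endpoints of the arcs, and we give each endpoint the sign and level of its curve. An orientation of the fibres determines a direction round $\partial\Delta$, in which $u-v$ rises by $1$ at each positive endpoint and falls by $1$ at each negative one. Travelling in this direction, $h$ rises at positive endpoints of $S$-arcs and at negative endpoints of $S'$-arcs. It falls at the other endpoints. Reversing the fibres reverses the direction.

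We first find a directed interval $I\subset\partial\Delta$, running from a point $y$ with $u(y)=0$ to a point $z$ with $v(z)=0$, such that the complementary interval $I^{c}$ reaches at least as great a height as $I$ does. In general, choose any such $y$ and $z$, let $I$ be whichever interval between them has the lower maximum height, and orient the fibres to suit. If $V$ is flat, the two arcs through a corner of $f$ cross exactly once, so their ends alternate round $\partial\Delta$. This gives four points of $\partial\Delta$ at which $u$ and $v$ vanish alternately. For either direction there are then two disjoint intervals running from $u=0$ to $v=0$, and we take the one with the lower maximum.

Along $I$ the function $u-v$ increases by $h(y)+h(z)$. Let $a_{j}$ be the number of positive endpoints of level $j$ in $I$. Let $n_{j}\in\{0,1,2\}$ be the number of the points $y,z$ having height at least $j$. Every endpoint has level greater than $k$, and so
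\[
\sum_{j>k}a_{j}\geq h(y)+h(z)=2k+\sum_{j>k}n_{j}.
\]
Let $p_{j}$ be the number of positive endpoints of $S$-arcs at level $j$. Let $\rho_{j}$ be $1$ if level $j$ is counted by $r$, and $0$ otherwise. Define $p_{j}',\rho_{j}'$ similarly. Since $\sum p_{j}=m$ and $\sum\rho_{j}=r$, and likewise for $S'$, it suffices to prove
\begin{equation}\label{onelevel}
a_{j}-n_{j}\leq(p_{j}-\rho_{j})+(p_{j}'-\rho_{j}').
\end{equation}
The right side is non-negative, so we may assume $a_{j}>0$. We always have $a_{j}\leq p_{j}+p_{j}'$, which settles the case $n_{j}=2$.

If $n_{j}=1$, it remains to consider $\rho_{j}=\rho_{j}'=1$. All endpoints of level $j$ are then positive. One of them lies in $I^{c}$, because $I^{c}$ joins a point of height less than $j$ to a point of height at least $j$. So $a_{j}\leq p_{j}+p_{j}'-1$, as required.

If $n_{j}=0$, then $I$ reaches height $j$ because $a_{j}>0$, and therefore so does $I^{c}$. Both ends of $I^{c}$ are lower than $j$. Hence $I^{c}$ contains an endpoint of level $j$ at which $h$ rises, and another at which $h$ falls. If $\rho_{j}'=1$, the first is a positive endpoint of an $S$-arc. If $\rho_{j}=1$, the second is a positive endpoint of an $S'$-arc. So $a_{j}\leq p_{j}+p_{j}'-\rho_{j}-\rho_{j}'$, and (\ref{onelevel}) holds.
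\end{proof}

\section{Proof of Theorem \ref{upper}}

We begin with some bookkeeping on $S$. All of it applies equally to $S'$, with the same numbers $\ell_{V}$, $x_{j}$ and $e$.

Let $\V$ be a set of one or two blocks. Removing their interiors cuts $S$ into components $D_{0},D_{1},\ldots,D_{t}$, where $\partial S\subset D_{0}$. Each has negative Euler characteristic. Let $\gamma$ be the sum of their genera, let $\eps(D_{i})$ be the vector $(\eps_{V}(D_{i}))_{V\in\V}$, and let $\|\eps(D_{i})\|$ be the sum of the absolute values of its entries. Computing the genus of $S$ from the dual graph gives
\begin{equation}\label{genus}
\sum_{V\in\V}m_{V}=g+t-\gamma.
\end{equation}
Summing Lemma \ref{linear} over the large pieces in $D_{i}$ gives
\begin{equation}\label{chi}
|\chi(D_{i})|=\sum_{V\in\V}\ell_{V}\,\eps_{V}(D_{i})\qquad(i\geq1).
\end{equation}
In particular, the vectors $\eps(D_{i})$ with $i\geq1$ are non-zero, and they lie on a ray whenever they lie on a line through the origin. Write $\lk(V,W)$ for the linking number of distinct regular fibres of $V$ and $W$. A fibre in the interior of $V\in\V$ is disjoint from $D_{i}$, so
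\begin{equation}\label{link}
\sum_{W\in\V}\lk(V,W)\,\eps_{W}(D_{i})=0\qquad(i\geq1).
\end{equation}
If the vectors $\eps(D_{i})$ with $i\geq1$ lie on a ray, then
\begin{equation}\label{ray}
\sum_{i\geq1}\bigl(|\chi(D_{i})|+\|\eps(D_{i})\|\bigr)\leq2g.
\end{equation}
Indeed, $\eps(D_{0})=-\sum_{i\geq1}\eps(D_{i})$, so $D_{0}$ has at least $1+\sum_{i\geq1}\|\eps(D_{i})\|$ boundary components. Thus $|\chi(D_{0})|\geq\sum_{i\geq1}\|\eps(D_{i})\|-1$, and (\ref{ray}) follows from $\sum_{i\geq0}|\chi(D_{i})|=2g-1$. Each summand in (\ref{ray}) is even, since both of its terms have the parity of $|\partial D_{i}|$.

\begin{lemma}\label{single}
Every block $V$ has $m_{V}\leq2g$. If $V$ is twisted, then $m_{V}\leq g$ and no large piece has its whole boundary on $V$.
\end{lemma}

\begin{proof}
Take $\V=\{V\}$. By (\ref{ray}) we have $t\leq g$. If $V$ is twisted, then (\ref{chi}) and (\ref{link}) force $t=0$. Now apply (\ref{genus}).
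\end{proof}

If $k_{-}=k_{+}=0$, then $\delta\leq2g-1$ by (\ref{zone}). Suppose next that $V_{-}$ and $V_{+}$ are both defined and are equal. If this block is twisted, then $\delta\leq2g$ by Lemmas \ref{trees}(3) and \ref{single}. If it is flat, the same lemmas and (\ref{zone}) give
\[
4g\geq\delta+2(k_{-}+k_{+})\geq3\delta-2(2g-1),
\]
so that $\delta\leq(8g-2)/3\leq3g-1$.

We may now assume that at least one of $V_{-},V_{+}$ is defined, and that they are distinct if both are. Let $\V$ consist of those that are defined, and write $k_{V}$ for the corresponding number $k_{\pm}$. We record two consequences of (\ref{chi}) and (\ref{link}).

First, suppose $\V$ consists of two twisted blocks. Then the vectors $\eps(D_{i})$ with $i\geq1$ lie on a ray, and both of their entries are non-zero.

Second, suppose $\V$ contains a flat block. If it also contains a twisted block $W$, then equation (\ref{link}) for $W$ again places the vectors on a ray, and lets us eliminate $\eps_{W}$ from (\ref{chi}). In either event we can orient the fibres of the flat blocks so that
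\begin{equation}\label{flat}
|\chi(D_{i})|=\sum_{V\in\V\text{ flat}}\lambda_{V}\,\eps_{V}(D_{i})\qquad(i\geq1),
\end{equation}
for numbers $\lambda_{V}\geq0$ that are the same for $S$ and $S'$.

We orient the fibres of the twisted blocks in $\V$ so that Lemma \ref{depth} holds. That lemma then holds for every block in $\V$.

Say that a level \emph{meets} a block if some large piece of that level, in $S$ or in $S'$, meets the block. Call a level \emph{shared} if it meets two blocks of $\V$. There are two cases.

\medskip
\noindent\textsc{Case I.} \textit{No level is shared.} Let $e_{V}$ be the sum of $x_{j}-1$ over the levels meeting $V$. Then $\sum_{V\in\V}e_{V}\leq e$. Call $V\in\V$ \emph{special} if it is flat and $\lambda_{V}=1$. Put $s_{V}=m_{V}/2$ if $V$ is special, and $s_{V}=r_{V}$ otherwise. Define $s_{V}'$ likewise. By Lemma \ref{trees}(2) for special blocks, and Lemma \ref{depth} for the others,
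\begin{equation}\label{saving}
2k_{V}\leq(m_{V}-s_{V})+(m_{V}'-s_{V}').
\end{equation}

\noindent\textsc{Claim.} \textit{We have $t-\gamma\leq e+\sum_{V\in\V}s_{V}$.}

\begin{proof}
Suppose first that $\V$ contains no flat block. If it has one member, then $t=0$. Otherwise, let $V$ be either member. The integers $\eps_{V}(D_{i})$ with $i\geq1$ are non-zero and have a common sign. As $\eps_{V}$ sums to zero over the large pieces $Z$ of $S$, it follows that
\[
t\leq\sum_{Z}\max\{\eps_{V}(Z),0\}.
\]
By Lemma \ref{single}, each $Z$ has at most $|\chi(Z)|+1$ boundary curves on $V$. Its contribution to this sum is therefore at most $2|\chi(Z)|$, and is at most $2|\chi(Z)|-2$ if it has a negative curve on $V$. So a level $j$ meeting $V$ contributes at most $2x_{j}$ if it is counted by $r_{V}$, and at most $2x_{j}-2$ if it is not. Hence $t\leq2(r_{V}+e_{V})$. Averaging over the two blocks gives the claim.

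Now suppose $\V$ contains a flat block. Let $V\in\V$ be flat but not special. We show that at most $r_{V}+e_{V}$ large pieces $Z$ of $S$ have $\eps_{V}(Z)>0$. A level $j$ meeting $V$ contains at most $x_{j}-1$ such pieces, unless all its large pieces in $S$ have $\chi=-1$ and $\eps_{V}>0$. In that event none of them has a negative curve on $V$. For otherwise it would be a pair of pants with two positive curves and one negative curve on $V$, and so one of the $D_{i}$, and (\ref{flat}) would give $\lambda_{V}=1$. The level is therefore counted by $r_{V}$, as required. It follows that at most $r_{V}+e_{V}$ of the $D_{i}$ have $\eps_{V}(D_{i})>0$.

Consider those $D_{i}$ with $i\geq1$ that are not accounted for in this way. By (\ref{flat}), each satisfies
\[
1\leq|\chi(D_{i})|\leq\sum_{V\text{ special}}\eps_{V}(D_{i}).
\]
At most $\gamma$ of them have positive genus. Each planar one has at least two positive curves on special blocks. For if it had only one, it would be a pair of pants, and so a single large piece, with no negative curve on a special block. Its other two curves would lie on a non-special block, and its level would be shared. There are thus at most $\sum_{V\text{ special}}m_{V}/2$ planar ones. Adding the three counts proves the claim.
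\end{proof}

The claim and (\ref{genus}) give $\sum_{V\in\V}(m_{V}-s_{V})\leq g+e$, and the same holds for $S'$. Summing (\ref{saving}) over $\V$ yields $k_{-}+k_{+}\leq g+e$. By (\ref{zone}), $\delta\leq3g-1$.

\medskip
\noindent\textsc{Case II.} \textit{There are $\nu\geq1$ shared levels.} A shared level $j$ satisfies $\delta-H_{+}<j\leq H_{-}$, so
\begin{equation}\label{overlap}
\delta\leq H_{-}+H_{+}-\nu.
\end{equation}

\noindent II.1. \textit{Both blocks are twisted.} Here $\|\eps(D_{i})\|\geq2$ for $i\geq1$. Each summand in (\ref{ray}) is even, and so is at least $4$. Thus $t\leq g/2$, and (\ref{genus}) gives $\sum_{V\in\V}m_{V}\leq3g/2$. The same holds for $S'$. By Lemma \ref{trees}(1), $H_{-}+H_{+}\leq3g$. Hence $\delta\leq3g-1$ by (\ref{overlap}).

\medskip
\noindent II.2. \textit{At least one block is flat.} Let $m_{\mathrm{fl}}$ and $m_{\mathrm{tw}}$ be the sums of $m_{V}$ over the flat and the twisted members of $\V$ respectively. Put $\mu=m_{\mathrm{fl}}+2m_{\mathrm{tw}}$, and define $\mu'$ similarly for $S'$. By Lemma \ref{trees},
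\[
(H_{-}+2k_{-})+(H_{+}+2k_{+})\leq\mu+\mu'.
\]
Adding (\ref{overlap}) to twice (\ref{zone}), we obtain
\begin{equation}\label{three}
3\delta\leq\mu+\mu'+4g-2-\nu-2e.
\end{equation}

\noindent\textsc{Claim.} \textit{We have $2\mu\leq5g+\nu+e$.}

\begin{proof}
Among $D_{1},\ldots,D_{t}$, let $z$ be the number of pairs of pants meeting both blocks, and let $y$ be the number of other components with $\chi=-1$. Each of the former is a large piece at a shared level, so $z\leq\nu+e$. Each of the latter is either a one-holed torus or, by Lemma \ref{single}, a pair of pants with its whole boundary on one flat block.

By (\ref{flat}), every $D_{i}$ with $i\geq1$ has a positive curve on a flat block, and a pair of pants with its whole boundary on one flat block has at least two. At most $\gamma$ of the $D_{i}$ are one-holed tori. Therefore $m_{\mathrm{fl}}\geq t+y-\gamma$, and (\ref{genus}) gives
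\[
m_{\mathrm{tw}}+y\leq g.
\]

If both blocks are flat, we use $2g-1\geq\sum_{i\geq1}|\chi(D_{i})|\geq2t-y-z$. This gives $2t\leq2g+y+z\leq3g+z$, and so $2\mu\leq2g+2t\leq5g+z$.

If one block is twisted, then (\ref{ray}) applies. Its summands are at least $2$, and are at least $4$ when $|\chi(D_{i})|\geq2$. So $2t\leq g+y+z$, and
\[
2\mu=2(m_{\mathrm{fl}}+m_{\mathrm{tw}})+2m_{\mathrm{tw}}\leq2(g+t)+2(g-y)\leq5g+z.\qedhere
\]
\end{proof}

The claim also holds for $\mu'$. So (\ref{three}) gives $3\delta\leq9g-2$, and hence $\delta\leq3g-1$.

\medskip
In every case $\delta\leq3g-1$, and Theorem \ref{upper} follows from Proposition \ref{kak}. \hfill$\square$

\section{An extremal knot of each genus}

In this section we prove Theorem \ref{sharp}. The case $g=1$ is Proposition 1.4 of \cite{SS}, so fix $g\geq2$. We shall build an atoroidal knot with two minimal genus spanning surfaces to which Lemma \ref{anchor} applies. Each surface consists of $g$ parallel one-holed tori and $g-1$ pairs of pants. Each torus contributes $2$ to the distance, and each pair of pants contributes $1$.

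We use the following case of a theorem of Myers \cite[Theorem 1.1]{My}. In a compact, connected, orientable $3$-manifold with no sphere in its boundary, every proper arc is homotopic, relative to its ends, to a proper arc with \emph{excellent} exterior. An excellent manifold is irreducible and has incompressible boundary, and all its properly embedded incompressible annuli and tori are boundary parallel.

Let $T$ be a one-holed torus, and let $a,b$ be simple loops on $T$ crossing once. Let $B_{a}$ and $B_{b}$ be annular neighbourhoods of $a\times\{1\}$ and $b\times\{0\}$ in $T\times\{1\}$ and $T\times\{0\}$. Let $U$ be a solid torus with core $c$. Form an orientable manifold $M_{0}$ by gluing $U$ to $T\times[0,1]$, identifying $B_{a}$ and $B_{b}$ with disjoint annuli in $\partial U$ that each wind twice round $U$. Now $T\times[0,1]$ consists of collars of $B_{a}$ and $B_{b}$ joined by a $1$-handle, so $M_{0}$ is a handlebody of genus $2$. Embed it in $\Sph$, and let $J$ be the knot $\partial T\times\{\frac12\}$.

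The cores of $B_{a}$ and $B_{b}$, oriented in parallel on $\partial U$, have linking number $2q$ for some odd $q$. In the basis $a,b$, the Seifert matrix of $T\times\{\frac12\}$ has diagonal entries $2q$, and off-diagonal entries $2q$ and $2q\pm1$. Its determinant is $\mp2q\neq0$. So $J$ is knotted, and every genus $1$ Seifert matrix for $J$ is non-singular.

Push the surfaces
\[
(T\times\{1\}\cup\partial U)-\inter B_{a}\qquad\text{and}\qquad(T\times\{0\}\cup\partial U)-\inter B_{b}
\]
slightly into $M_{0}$, to obtain genus $1$ Seifert surfaces $T^{+}$ and $T^{-}$ for $J$. Orient them so that they induce the same orientation on $J$. Up to this small push, and an overall sign, we have the equality of cycles
\begin{equation}\label{two}
T^{+}-T^{-}=\partial(T\times[0,1])+2\,\partial U.
\end{equation}

Choose disjoint annuli $A$ and $L_{0}$ in $\partial T\times[0,1]$, whose cores $\alpha$ and $\kappa_{0}$ are parallel to $J$ and oriented like it. We construct manifolds $M_{0}\subset M_{1}\subset\cdots\subset M_{g-1}\subset\Sph$. Each $\partial M_{j}$ will be a connected surface of genus $2$, containing $A$ and a disjoint annulus $L_{j}$ with oriented core $\kappa_{j}$. We write $F_{j}$ for the closure of $\partial M_{j}-(A\cup L_{j})$.

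Given $M_{j}$ with $j\leq g-2$, choose an arc from $A$ to $L_{j}$ in $\Sph-\inter M_{j}$ with excellent exterior. Let $R_{j+1}$ be a regular neighbourhood, in $\Sph-\inter M_{j}$, of the union of this arc with $A\cup L_{j}$, meeting $M_{j}$ in exactly $A\cup L_{j}$. This is a handlebody of genus $2$, and its fundamental group is free on $\alpha$ and $\kappa_{j}$. The closure $W_{j}$ of $\Sph-(M_{j}\cup R_{j+1})$ is excellent. Put $M_{j+1}=M_{j}\cup W_{j}$. The boundary of $W_{j}$ is the union of $F_{j}$ and the four-holed sphere $F_{j}'=W_{j}\cap R_{j+1}$.

Each of the oriented annuli $A,L_{j}\subset\partial R_{j+1}$ has a left and a right boundary circle. Choose a simple loop $\kappa_{j+1}\subset F_{j}'$ that separates the two left circles from the two right circles, and has geometric intersection number $6$ with the meridian of the arc. If that meridian has slope $1/0$ on $F_{j}'$, then one of the slopes $1/3$ and $2/3$ will do. Let $L_{j+1}$ be an annular neighbourhood of $\kappa_{j+1}$. It cuts $F_{j}'$ into two pairs of pants, $P_{j+1}$ and $Q_{j+1}$. We can orient these and $\kappa_{j+1}$ so that each has boundary $\kappa_{j+1}-\kappa_{j}-\alpha$. Then $P_{j+1}-Q_{j+1}=\pm\partial R_{j+1}$, up to chains in the three annuli.

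We define $K=\kappa_{g-1}$ and $R=R_{g-1}$.

Let $S_{0}$ and $S_{0}'$ consist of $g$ parallel copies of $T^{+}$ and of $T^{-}$ respectively, each bounded by $\kappa_{0}$ and by $g-1$ copies of $\alpha$ in $A$. To obtain $S_{j+1}$ from $S_{j}$, attach $P_{j+1}$ along $\kappa_{j}$ and along the copy of $\alpha$ nearest to $P_{j+1}$, and push the interior of the result into $M_{j+1}$. Obtain $S_{j+1}'$ from $S_{j}'$ in the same way using $Q_{j+1}$. Slide the remaining copies of $\alpha$ within $A$ so that the two surfaces again have the same boundary. Then $S=S_{g-1}$ and $S'=S_{g-1}'$ are Seifert surfaces of genus $g$ for $K$, and we use the same letters for their intersections with $E$.

Let $\omega$ be a path in $E$ from $c$ to the interior of $R$. By (\ref{two}), $\omega$ has intersection number $\pm2g$ with the cycle $S_{0}-S_{0}'$. Passing from $j$ to $j+1$ changes this number by $\pm1$, and exchanging the names of $P_{j+1}$ and $Q_{j+1}$ reverses the change. We assign the names so that the absolute value increases at each step. Then
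\begin{equation}\label{count}
|\omega\cdot S-\omega\cdot S'|=2g+(g-1)=3g-1.
\end{equation}

\begin{lemma}\label{mingenus}
The Seifert form of $S$ is non-singular. In particular, $K$ has genus $g$.
\end{lemma}

\begin{proof}
The group $H_{1}(S)$ is the direct sum of the first homology groups of the $g$ copies of $T^{+}$. Let $\Theta$ be a Seifert matrix for $T^{+}$. With the copies suitably ordered, the Seifert matrix of $S$ has blocks $\Theta$ on and above the diagonal, and $\Theta^{\top}$ below it. Subtracting from each block row the next one shows that its determinant is $\det(\Theta-\Theta^{\top})^{g-1}\det\Theta\neq0$. So the Alexander polynomial of $K$ has degree $2g$.
\end{proof}

The loops $\alpha$ and $\kappa_{j}$ are null-homologous in $M_{j}$, by induction on $j$. Two loops on $\partial M_{j}$ that are null-homologous in $M_{j}$ have algebraic intersection number zero. We therefore have the following.
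\begin{itemize}
\item[$(*)$] No disc in $M_{j}$ is bounded by the union of an arc in $F_{j}$ and a spanning arc of $A$ or of $L_{j}$.
\end{itemize}

\begin{lemma}\label{induct}
For each $j$, the surface $F_{j}$ is incompressible in $M_{j}$, and $M_{j}$ contains no incompressible torus.
\end{lemma}

\begin{proof}
The handlebody $M_{0}$ contains no incompressible torus. The loop $\alpha$ is not null-homotopic in $M_{0}$, as $J$ is knotted. A compressing disc for $F_{0}$ would thus be an essential disc of $M_{0}$ missing $\alpha$. It would place $\alpha$ in a solid torus whose first homology injects into $H_{1}(M_{0})$. Being null-homologous, $\alpha$ would then be null-homotopic, a contradiction.

Assume the lemma for $j$. The components of $\partial F_{j}$ are essential in $\partial W_{j}$, so $F_{j}$ is incompressible in $W_{j}$ as well as in $M_{j}$. An incompressible annulus in $W_{j}$ with boundary in $F_{j}$ is parallel to an annulus in $\partial W_{j}$. The latter cannot contain the four-holed sphere $F_{j}'$, and so lies in $F_{j}$. Any incompressible torus in $M_{j+1}$ could therefore be isotoped off $F_{j}$, into $M_{j}$ or $W_{j}$. Neither contains one.

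It remains to show that $\partial M_{j+1}$ is incompressible in $M_{j+1}$. Take a compressing disc meeting $F_{j}$ in as few arcs as possible, and in no loops. It must meet $F_{j}$, since $\partial W_{j}$ is incompressible in $W_{j}$, and $\alpha,\kappa_{j}$ are not null-homotopic in $M_{j}$. An outermost arc cuts off a subdisc, which meets $\partial M_{j+1}$ in an arc $\beta$. If the subdisc lies in $M_{j}$, then $\beta$ is inessential in $A$ or $L_{j}$, by $(*)$. If it lies in $W_{j}$, then its boundary bounds a disc in $\partial W_{j}$, and $\beta$ is inessential in $F_{j}'$. In both cases an isotopy reduces the number of arcs, a contradiction.
\end{proof}

For the rest of the section we abbreviate $M_{g-2}$, $W_{g-2}$, $F_{g-2}$, $L_{g-2}$, $\kappa_{g-2}$, $P_{g-1}$ and $Q_{g-1}$ to $M$, $W$, $F$, $L$, $\kappa$, $P$ and $Q$. The inclusions of $P$ and $Q$ in $R$ are isomorphisms on first homology. The image of each fundamental group is thus free of rank $2$, and so both inclusions are $\pi_{1}$-injective.

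\begin{lemma}\label{ator}
The knot $K$ is atoroidal.
\end{lemma}

\begin{proof}
Let $Y=M\cup R$, so that $\Sph=Y\cup W$ and $K\subset\partial Y=\partial W$. The manifold $Y$ is irreducible. It is $M$ with a $1$-handle attached, and so contains no incompressible torus.

The surface $G=\partial W-\inter L_{g-1}=F\cup P\cup Q$ is incompressible in $W$. To see that it is incompressible in $Y$, take a compressing disc meeting $A\cup L$ in as few arcs as possible, and in no loops. It must meet $A\cup L$, since $F$ is incompressible in $M$, and $P,Q$ are incompressible in $R$. Consider an outermost arc and its subdisc. The arc does not span its annulus. If the subdisc lies in $M$, this is $(*)$. If it lies in $R$, the reason is that each annulus has one boundary circle in $P$ and the other in $Q$. The rest of the boundary of the subdisc is then an inessential arc in $F$, $P$ or $Q$, by $\pi_{1}$-injectivity. So the number of arcs can be reduced, a contradiction.

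Now isotope an incompressible torus in $E$ to meet $G$ minimally. It must meet $G$, and $G$ cuts it into incompressible annuli. Each annulus in $W$ is parallel to an annulus in $\partial W$, and by minimality the latter contains $K$. So all the intersection loops are parallel to $K$ on $\partial W$.

Let $B$ be one of the annuli in $Y$, and let $B'\subset\partial Y$ be the annulus with the same boundary. The torus $B\cup B'$ is compressible in $Y$ and contains a loop that is not null-homotopic in $Y$. It therefore bounds a solid torus in $Y$. The framing of $K$ given by $\partial Y$ is the one given by $P$, which is the Seifert framing. Hence the core of $B'$ has framing zero on this solid torus. It is not a meridian, so it winds exactly once, as in the proof of Lemma \ref{once}. Thus $B$ is parallel to $B'$, and by minimality $K\subset B'$.

The annuli on each side of $G$ are therefore nested about $K$. The innermost annuli on the two sides have the same boundary, and so they form the whole torus, which is parallel to $\partial E$.
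\end{proof}

Removing a neighbourhood of $K$, we regard $R$ as a subset of $E-(S\cup S')$.

\begin{lemma}\label{anchored}
Both $c$ and $R$ are anchored with respect to $S$.
\end{lemma}

\begin{proof}
We use a standard fact from Bass--Serre theory. Let $X$ be a region of $E$ cut along disjoint two-sided incompressible surfaces. If a subgroup of $\pi_{1}(X)$ is conjugate in $\pi_{1}(E)$ into the group of one of the surfaces, then it fixes an edge of the dual tree, and hence fixes an edge at the vertex corresponding to $X$. It is thus conjugate in $\pi_{1}(X)$ into the group of a component of the frontier of $X$.

Suppose $c$ is not anchored. Then $c$ is homotopic in $E-S$ to a push-off $x^{+}$ or $x^{-}$ of a loop $x$ on $S$. Let $\beta$ be the loop corresponding to the core of $B_{b}$ on the copy of $T^{+}$ nearest to $c$. It is non-separating on $S$, and $\lk(c,\beta)$ is odd. One of its push-offs, say $\beta^{-}$, is homotopic to $c^{2}$ in $E-S$. Since
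\[
\lk(x^{+},\beta)=\lk(x,\beta^{-})=2\lk(x,c)
\]
is even, $c$ is not homotopic to $x^{+}$. If $c$ is homotopic to $x^{-}$, then $(\beta-2x)^{-}$ is null-homologous in $E-S$. Lemma \ref{mingenus} then gives $\beta=2x$ in $H_{1}(S)$, which is impossible for a non-separating simple loop. So $c$ is anchored.

Turning to $R$, we first show that $\pi_{1}(P)$ and $\pi_{1}(Q)$ are proper subgroups of $\pi_{1}(R)$. The meridian disc of the arc defining $R$ cuts $K$ into six arcs, each essential in its half of $F_{g-2}'$. So $K$ is represented by a cyclically reduced word of length $6$, with letters alternately $\alpha^{\pm1}$ and $\kappa^{\pm1}$. As $K$ is homologous to $\alpha+\kappa$, both $\alpha$ and $\alpha^{-1}$ occur. In a cyclically reduced primitive word of a free group of rank $2$, no generator occurs with both signs \cite{CMZ}. Hence $K$ is not primitive in $\pi_{1}(R)$. It is primitive in $\pi_{1}(P)$ and in $\pi_{1}(Q)$, so these subgroups are proper.

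The surface $S_{g-2}$ has two boundary loops, one in $A$ and one in $L$. Thicken it in $M$ to a product meeting $\partial M$ in $A\cup L$, and let $X$ be the union of this product with $R$. The frontier of $X$ in $E$ consists of two spanning surfaces of genus $g$, both incompressible by Lemma \ref{mingenus}. One contains $P$ and is isotopic to $S$, and the other contains $Q$.

Suppose $R$ is not anchored. In the universal cover of $X$, let $\widetilde{R}$ be the lift of $R$ stabilised by $\pi_{1}(R)$. By the fact above, $\pi_{1}(R)$ also stabilises a lift $\widetilde{\Sigma}$ of one of the two frontier surfaces. Consider the tree dual to the lifts of $A\cup L$. The regions met by $\widetilde{\Sigma}$ span a subtree invariant under $\pi_{1}(R)$. Edge stabilisers are cyclic, so $\pi_{1}(R)$ fixes no edge, and it follows that this subtree contains the vertex $\widetilde{R}$.

Each lift of $A$ or $L$ is a strip with one boundary line over each frontier surface, and so meets $\widetilde{\Sigma}$ in at most one line. A path in $\widetilde{\Sigma}$ that leaves $\widetilde{R}$ can therefore return only through the line by which it left. Hence $\widetilde{\Sigma}\cap\widetilde{R}$ is connected. It is a single lift of $P$ or $Q$, and is invariant under $\pi_{1}(R)$. This contradicts the properness of $\pi_{1}(P)$ and $\pi_{1}(Q)$.
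\end{proof}

By Lemmas \ref{mingenus} and \ref{ator}, $K$ is an atoroidal knot of genus $g$, and $[S],[S']$ are vertices of $\G(K)$. Lemma \ref{anchor}, Lemma \ref{anchored} and (\ref{count}) give $d([S],[S'])\geq3g-1$. By Theorem \ref{upper}, the diameter of $\G(K)$ is exactly $3g-1$. This proves Theorem \ref{sharp}. \hfill$\square$

\end{document}
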